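\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{subroutine}{Subroutine}
\newtheorem{fact}{Fact}
\newcommand{\opt}{\operatorname{opt}}
\title{Computing the Yolk in Spatial Voting Games in Optimal Time without Randomisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The yolk of $n$ voters in the plane is the smallest disk that meets all of their median lines. We give a deterministic algorithm that computes it exactly in $O(n\log n)$ worst-case time, in the $\mathcal L_1$, $\mathcal L_2$ and $\mathcal L_\infty$ metrics and in every other fixed semialgebraic norm. To our knowledge this running time had been achieved only in expectation, and the best deterministic bounds were $O(n\log^7 n)$ in $\mathcal L_1$ and $\mathcal L_\infty$, and roughly $n^{4/3}$ in $\mathcal L_2$. A matching lower bound holds even for approximating the radius within any factor. In place of parametric search and random sampling, we refine the violated constraints at several scales at once.
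\end{abstract}

\section{Introduction}

In the spatial model of voting~\cite{downs}, voters and candidates are points in a policy space, and each voter supports the nearest candidate. When the policy space is a line, no candidate can win a majority against one placed at the median voter~\cite{black}. In the plane, such an equilibrium exists only under restrictive symmetry conditions~\cite{plott}.

The yolk~\cite{mckelvey} is a substitute for the equilibrium that always exists. It is the smallest disk that meets every median line of the voters. Its position and radius confine the uncovered set~\cite{mckelvey} and limit what can be gained by controlling the agenda~\cite{feld}, so it is natural to ask how quickly it can be found.

Tovey~\cite{tovey} showed that polynomial time suffices. De Berg, Gudmundsson and Mehr~\cite{bgm} obtained $O(n^{4/3}\log^{1+\varepsilon}n)$ time in the plane by listing the median lines through two voters. Gudmundsson and Wong~\cite{gw} avoided this list by using parametric search. Their algorithms take $O(n\log^7 n)$ time for the $\mathcal L_1$ and $\mathcal L_\infty$ yolks, and $O(n\log^7 n\cdot\log^4\frac1\varepsilon)$ time for a $(1+\varepsilon)$-approximation of the $\mathcal L_2$ yolk. Har-Peled and Jones~\cite{hj} then computed the exact $\mathcal L_2$ yolk in $O(n\log n)$ \emph{expected} time, using Chan's technique for implicit linear programs~\cite{chan}. The joint journal version~\cite{chj} gives $O(n^{d-1}+n\log n)$ expected time in $\mathbb R^d$, and is the closest work to ours.

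These last algorithms depend on examining subproblems in random order, so that most of the subproblems need not be solved. They leave open whether $O(n\log n)$ time can be guaranteed without random choices.

\subsection{Problem Statement}

Let $V$ be a multiset of $n$ points in the plane, not necessarily in general position. A line is a \emph{median line} if each of its two closed halfplanes contains at least $n/2$ points of $V$. Fix a norm $\|\cdot\|$ whose unit disk is semialgebraic, such as $\mathcal L_\infty$ or $\mathcal L_p$ for a rational $p\ge1$. Write $B(r,x,y)$ for the disk in this norm with radius $r$ and centre $(x,y)$. Our task is to find a disk of least radius that meets all median lines.

We work in the real RAM, where the real roots of a polynomial of constant degree can be found in constant time. Logarithms are to base two.

\subsection{Our Contributions and Results}

Our main result, Theorem~\ref{thm:yolk}, is a deterministic $O(n\log n)$ time algorithm for the exact yolk. It compares with the earlier exact algorithms as follows.

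\begin{center}
\begin{tabular}{lll}
Algorithm & Metric & Running time\\ \hline
\cite{bgm} & $\mathcal L_2$ & $O(n^{4/3}\log^{1+\varepsilon}n)$, deterministic\\
\cite{gw} & $\mathcal L_1,\mathcal L_\infty$ & $O(n\log^7n)$, deterministic\\
\cite{hj,chj} & $\mathcal L_2$ & $O(n\log n)$, expected\\
This paper & any semialgebraic norm & $O(n\log n)$, deterministic
\end{tabular}
\end{center}

The gain over~\cite{hj,chj} is that the bound holds in the worst case and uses no randomness. The order of the bound cannot be lowered: by Theorem~\ref{thm:lower}, an algebraic computation tree needs $\Omega(n\log n)$ steps even to approximate the radius. As a by-product, we improve the deterministic bound for the planar Tukey median from $O(n\log^3n)$~\cite{ls} to $O(n\log^2n)$.

Like~\cite{chan,chj}, we treat the problem as an implicit linear program over a level of lines. Like Clarkson~\cite{clarkson}, we repeatedly solve a relaxation and strengthen it where it is violated. Like the slope selection algorithm of Cole et al.~\cite{csss}, we work with approximate ranks that become more accurate over time. Nesting Clarkson's iteration through $L$ scales of accuracy would take $2^{\Theta(L)}$ rounds, which is too many. We show that $3L+4$ rounds suffice if all scales are refined in each round. Meanwhile the logarithm of the subproblem size falls exponentially in $L$, so a large constant $L$ gives a geometric series. The other new ingredient is a decomposition of the violated constraints into small subproblems of linear total size.

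Section~\ref{sec:levels} describes the constraints and states two subroutines. Section~\ref{sec:refine} gives the optimisation algorithm, assuming the subroutines. Section~\ref{sec:tool} provides a tool, which Sections~\ref{sec:sub1} and~\ref{sec:sub2} use to implement them. Section~\ref{sec:yolk} derives the upper and lower bounds for the yolk.

\section{Level Constraints}\label{sec:levels}

We begin by turning the problem into a system of inequalities that are linear in $(r,x,y)$. For $u\in\mathbb R^2$, let $\|u\|_*=\max\{u\cdot p:\|p\|\le1\}$ be the dual norm, and let $f(u)$ be the $\lceil n/2\rceil$-th largest of the values $p\cdot u$ for $p\in V$.

\begin{lemma}\label{lem:dual}
The disk $B(r,x,y)$ meets all median lines if and only if
\begin{equation}\label{eq:main}
(x,y)\cdot u+r\|u\|_*\ \ge\ f(u)\qquad\text{for all }u\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
The line $\{p:p\cdot u=z\}$ is a median line exactly when $z$ lies in the nonempty interval $[-f(-u),f(u)]$. It meets the disk exactly when $|z-(x,y)\cdot u|\le r\|u\|_*$. The first condition implies the second if and only if the inequality in~\eqref{eq:main} holds for both $u$ and $-u$.
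\end{proof}

By scaling and continuity, it is enough to check~\eqref{eq:main} on the four \emph{sides} $u(t)=(\pm1,t)$ and $u(t)=(t,\pm1)$, for $-1<t<1$. On each side, a voter $p$ gives an affine function $t\mapsto p\cdot u(t)$, which we call a \emph{line}. All collections of lines below are multisets.

\begin{definition}
A \emph{piece} $P=(u,D,Q,k)$ consists of a side $u$, a nonempty \emph{domain} $D\subseteq(-1,1)$ given as finitely many disjoint open intervals, a collection $Q$ of lines, and an integer $1\le k\le|Q|$. Its \emph{size} $|P|$ is the number of lines plus the number of intervals. Its \emph{level} $f_P(t)$ is the $k$-th largest value of a line of $Q$ at $t$. A \emph{segment} is a piece with one line and one interval.
\end{definition}

For $\lambda=(r,x,y)$ put
\[
h_\lambda(t)=(x,y)\cdot u(t)+r\|u(t)\|_* ,
\]
where $u$ is the side of the piece under discussion. This is linear in $\lambda$, and convex in $t$ when $r\ge0$. We say that $\lambda$ \emph{violates} the pair $(P,t)$ if $t\in D$ and $h_\lambda(t)<f_P(t)$. It \emph{satisfies} $P$ if there is no such $t$.

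Fix a compact box $\Lambda\subset[0,\infty)\times\mathbb R^2$. A finite set $\mathcal P$ of pieces is \emph{feasible} if some point of $\Lambda$ satisfies all of them. These points form a compact convex set, and $\opt(\mathcal P)$ denotes the lexicographically smallest of them.

We measure a violation by counting lines.

\begin{definition}
The \emph{excess} of $P$ at $(t,z)$ is
\[
e_P(t,z)=|\{\ell\in Q:\ell(t)>z\}|-(k-1).
\]
\end{definition}

The excess is nonincreasing in $z$, and is positive exactly when $z<f_P(t)$. In that case $f_P(t)$ is the $e_P(t,z)$-th smallest of those values $\ell(t)$ that exceed $z$.

Our algorithm uses two deterministic subroutines, in which $c\ge1$ is an absolute constant. The first isolates the violations of excess at most $m$ in small pieces. The second replaces a piece by an explicit relaxation.

\begin{subroutine}\label{sub:split}
Given a piece $P=(u,D,Q,k)$ of size $s$, a point $\lambda\in\Lambda$ and an integer $m\ge1$, compute in $O(s\log s)$ time a set of pieces on side $u$, called \emph{children}, with the following properties.
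\begin{enumerate}[(a)]
\item Each child has size at most $cm\log s$, and their total size is at most $cs$.
\item If $t$ is in the domain of a child $P'$, then $t\in D$ and $f_{P'}(t)=f_P(t)$. Moreover, $e_{P'}(t,z)=e_P(t,z)$ whenever $h_\lambda(t)\le z<f_P(t)$.
\item All but finitely many $t\in D$ with $1\le e_P(t,h_\lambda(t))\le m$ lie in the domain of a child.
\end{enumerate}
\end{subroutine}

\begin{subroutine}\label{sub:sketch}
Given a piece $P=(u,D,Q,k)$ of size $s$, compute in $O(s\log s)$ time at most $cs$ segments on side $u$, whose domains lie in $D$ and cover all but finitely many points of $D$. If such a segment has line $g$, then throughout its domain
\[
g(t)\le f_P(t)\qquad\text{and}\qquad e_P(t,g(t))\le cs^{0.9}.
\]
\end{subroutine}

Note that a point satisfying $P$ also satisfies every piece that either subroutine produces from $P$.

\section{Recursive Refinement}\label{sec:refine}

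In this section we compute $\opt(\mathcal P)$, taking the two subroutines for granted.

\subsection{Preliminaries}

Explicit instances are solved by the algorithm of Chazelle and Matou\v sek for LP-type problems, in the following special case.

\begin{fact}[\cite{cm}]\label{fact:lp}
Given $n$ closed convex semialgebraic sets of constant description complexity with a common point in $\Lambda$, their lexicographically smallest common point in $\Lambda$ can be found deterministically in $O(n)$ time.
\end{fact}

The hypotheses of~\cite{cm} hold here because the combinatorial dimension is at most three, by Helly's theorem, and because the subfamilies violated by a point can be listed in polynomial time from the arrangement of the sets. By quantifier elimination, the points satisfying a segment form a set of the kind required. Hence Fact~\ref{fact:lp} applies to any feasible set of segments.

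A piece imposes infinitely many linear constraints, and its lexicographic optimum need not be determined by finitely many of them. The next lemma takes the place of the basis in Clarkson's argument.

\begin{lemma}\label{lem:helly}
Let $\mathcal P$ be feasible, let $X\subset\mathbb R$ be finite, and let $\lambda_1,\dots,\lambda_R\in\Lambda$ be lexicographically smaller than $\opt(\mathcal P)$. There is a set of at most three pairs $(P,t)$, with $P\in\mathcal P$ and $t\notin X$, such that every $\lambda_i$ violates one of them.
\end{lemma}

\begin{proof}
Let $C\subseteq\Lambda$ be the convex hull of the $\lambda_i$. Each point of $C$ is lexicographically smaller than $\opt(\mathcal P)$, so it violates some pair $(P,t)$. By continuity it does so for an open interval of values $t$, and we may take $t\notin X$.

Consider the closed halfspaces $\{\lambda:h_\lambda(t)\ge f_P(t)\}$, for $P\in\mathcal P$ and $t\notin X$ in the domain of $P$. They have no common point in $C$. As $C$ is compact, the same is true of finitely many of them. By Helly's theorem in $\mathbb R^3$, at most four sets among $C$ and these halfspaces already have empty intersection. One of them is $C$, since all the halfspaces contain $\opt(\mathcal P)$.
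\end{proof}

\subsection{Applying the technique}

Fix an integer $L\ge1$ so large that
\begin{equation}\label{eq:L}
R=3L+4\quad\text{and}\quad\beta=2\cdot0.95^L\qquad\text{satisfy}\qquad c^2R^2\beta\le\tfrac14 .
\end{equation}
For a real $N\ge2$ and $0\le j\le L$, let $m_j=\lceil N^{0.95^j}\rceil$. Comparing exponents of $N$ shows that there is a constant $N_0\ge2$ such that, for all $N>N_0$,
\begin{equation}\label{eq:N}
c\,(cm_j\log N)^{0.9}\le m_{j+1}\quad(0\le j<L),\qquad 2\le cm_L\log N\le N^\beta .
\end{equation}

The procedure $\textsc{Solve}(\mathcal P,E,N)$ receives a number $N\ge2$, a set $\mathcal P$ of pieces of size at most $N$ each, and a set $E$ of segments, where $\mathcal P\cup E$ is feasible.

\begin{enumerate}
\item If $N\le N_0$, replace each piece by the $O(1)$ segments that form its level over its domain. Apply Fact~\ref{fact:lp} to these segments and $E$, and return the result.
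\item Otherwise set $\mathcal P'=\emptyset$ and $E'=E$. For rounds $i=1,\dots,R$:
\begin{enumerate}[(a)]
\item Let $\lambda_i=\textsc{Solve}(\mathcal P',E',N^\beta)$.
\item For each $P\in\mathcal P$ and each $0\le j<L$, run Subroutine~\ref{sub:split} on $(P,\lambda_i,m_j)$. Run Subroutine~\ref{sub:sketch} on every child, and add the segments to $E'$.
\item For each $P\in\mathcal P$, run Subroutine~\ref{sub:split} on $(P,\lambda_i,m_L)$, and add the children to $\mathcal P'$.
\end{enumerate}
\item Return $\lambda_R$.
\end{enumerate}

The recursive calls are legal. The pieces of $\mathcal P'$ have size at most $N^\beta$ by~\eqref{eq:N}, and $\opt(\mathcal P\cup E)$ satisfies everything in $\mathcal P'\cup E'$. The recursion terminates because $\beta<1$.

\begin{lemma}\label{lem:correct}
The procedure returns $\lambda^*=\opt(\mathcal P\cup E)$.
\end{lemma}

\begin{proof}
We use induction on the depth of the recursion. Step~1 is correct, since omitting finitely many values of $t$ from a domain does not change which points satisfy a piece. Let $N>N_0$. By induction, each $\lambda_i$ is the optimum of the current set $\mathcal P'\cup E'$. In particular it satisfies $E$ and everything added in earlier rounds. The sequence $\lambda_1,\dots,\lambda_R,\lambda^*$ is therefore lexicographically nondecreasing.

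Let $X$ be the finite set of all exceptional values of $t$ from the subroutine calls in Steps~2(b) and~2(c) of this invocation. Fix $P\in\mathcal P$ and $t\notin X$. We claim that $(P,t)$ is violated in at most $L+1$ rounds.

Suppose that $\lambda_i$ violates it. The excess $e=e_P(t,h_{\lambda_i}(t))$ satisfies $1\le e\le N\le m_0$. Define the \emph{scale} of the violation to be the largest $j\le L$ with $e\le m_j$. By property~(c), the call on $(P,\lambda_i,m_j)$ produces a child $P'$ whose domain contains $t$.

If $j=L$, then $P'$ is added to $\mathcal P'$. As $f_{P'}(t)=f_P(t)$, the pair $(P,t)$ is never violated again.

If $j<L$, then $e>m_{j+1}$, and $E'$ receives a segment computed from $P'$ whose domain contains $t$. Let $g$ be its line. By~\eqref{eq:N} and properties~(a) and~(b),
\[
e_{P'}(t,g(t))\ \le\ m_{j+1}\ <\ e\ =\ e_{P'}(t,h_{\lambda_i}(t)),
\]
so $g(t)>h_{\lambda_i}(t)$. Suppose that the point $\lambda$ of a later round violates $(P,t)$. It satisfies the segment, so $h_{\lambda_i}(t)<g(t)\le h_\lambda(t)<f_P(t)$. Property~(b) now gives
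\[
e_P(t,h_\lambda(t))=e_{P'}(t,h_\lambda(t))\le e_{P'}(t,g(t))\le m_{j+1}.
\]
Thus successive violations of $(P,t)$ have strictly increasing scales, which proves the claim.

If $\lambda_R\ne\lambda^*$, then all the $\lambda_i$ are smaller than $\lambda^*$, and Lemma~\ref{lem:helly} applies to $\mathcal P\cup E$. No $\lambda_i$ violates a segment of $E$, so the claim yields $R\le3(L+1)$. This contradicts~\eqref{eq:L}.
\end{proof}

\begin{theorem}\label{thm:pieces}
Let $\mathcal P$ be a feasible set of pieces of total size $S$, each of size at most $N$. Given Subroutines~\ref{sub:split} and~\ref{sub:sketch}, the point $\opt(\mathcal P)$ can be computed deterministically in $O(S\log N)$ time.
\end{theorem}

\begin{proof}
We call $\textsc{Solve}(\mathcal P,\emptyset,N)$, which is correct by Lemma~\ref{lem:correct}. Consider any invocation $\textsc{Solve}(\mathcal P,E,N)$ in the recursion, and let $S$ now denote the total size of its own set $\mathcal P$. Define its \emph{weight} to be $w=1+S+|E|/L$, and its \emph{cost} to be $w\log N$.

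Over all $R$ rounds, the set $\mathcal P'$ reaches total size at most $cRS$, and $E'$ receives at most $c^2RLS$ new segments. Since $L$ and $N_0$ are constants, the time spent outside the recursive calls is $O(w\log N)$. This is also true in Step~1.

Each recursive call has weight at most
\[
1+cRS+|E|/L+c^2RS\ \le\ 2c^2Rw .
\]
By~\eqref{eq:L}, the $R$ calls together have cost at most
\[
R\cdot2c^2Rw\cdot\beta\log N\ \le\ \tfrac12\,w\log N .
\]
The total cost therefore halves from each depth of the recursion to the next, and its sum is at most twice the cost of the first invocation.
\end{proof}

\section{Partitioning Lines}\label{sec:tool}

Both subroutines need a way to divide a collection of lines. We use Megiddo's algorithm for cutting two separated point sets, in its dual form.

\begin{fact}[\cite{megiddo}]\label{fact:megiddo}
Let $F$ and $G$ be sets of lines in general position, with every slope in $F$ smaller than every slope in $G$. Given $1\le i\le|F|$ and $1\le j\le|G|$, the unique $t^*$ at which the $i$-th smallest value of $F$ equals the $j$-th smallest value of $G$ can be found deterministically in $O(|F|+|G|)$ time.
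\end{fact}

\begin{lemma}\label{lem:four}
Given $q$ lines and integers $1\le i\le\lfloor q/2\rfloor$ and $1\le j\le\lceil q/2\rceil$, we can find in $O(q)$ time a value $t^*\in[-\infty,\infty]$ and a partition of the lines into $F_0,F_1,G_0,G_1$, of sizes $i$, $\lfloor q/2\rfloor-i$, $j$, $\lceil q/2\rceil-j$, such that:
\begin{itemize}
\item at each real $t\ge t^*$, every line of $F_0$ is on or below every line of $G_1$;
\item at each real $t\le t^*$, every line of $G_0$ is on or below every line of $F_1$.
\end{itemize}
\end{lemma}

\begin{proof}
First assume general position. Let $F$ be the $\lfloor q/2\rfloor$ lines of least slope, let $G$ be the rest, and apply Fact~\ref{fact:megiddo}. Let $F_0$ be the $i$ lowest lines of $F$ at $t^*$, let $G_0$ be the $j$ lowest lines of $G$ there, and put $F_1=F\setminus F_0$ and $G_1=G\setminus G_0$. Both conclusions hold at $t^*$, and the order of the slopes extends them to the stated ranges.

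Megiddo's algorithm branches only on signs of polynomials of constant degree in the input. For degenerate input we may therefore run it under symbolic perturbation~\cite{sos}. Then $t^*$ is the crossing of two perturbed lines, and we replace it by its limit. The conclusions are weak inequalities, so they pass to the limit for $t\ne t^*$, and hold at $t^*$ by continuity.
\end{proof}

\section{Subroutine 1}\label{sec:sub1}

Where the excess is between $1$ and $m$, the level is one of the $m$ lowest lines above the curve $h_\lambda$. Our aim is to retain those lines, and only to count the higher ones.

Say that a collection $A$ \emph{hides} a line $\ell$ at $t$ if at least $m$ lines of $A$ are on or below $\ell$ at $t$. Hiding is transitive in the following sense: if $A$ hides $\ell$ at $t$, and $A'$ hides every line of $A\setminus A'$ at $t$, then $A'$ hides $\ell$ at $t$.

If there is no curve, what we need is a shallow cutting~\cite{matousek}, for which Chan and Tsakalidis~\cite{ct} gave an optimal deterministic construction. We include a short proof of the form we use.

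\begin{lemma}\label{lem:shallow}
Given $q$ lines and an integer $M\ge m$, an open interval can be cut in $O(1+q\log(q+1))$ time into $O(1+q/M)$ open subintervals, each with a list of at most $4M$ of the lines that hides every unlisted line throughout the subinterval.
\end{lemma}

\begin{proof}
Start with the list of all lines. If the current list has $q'>4M$ lines, apply Lemma~\ref{lem:four} with $i=j=M$. To the right of $t^*$ drop $G_1$, which is hidden by $F_0$. To the left of $t^*$ drop $F_1$, which is hidden by $G_0$. Recurse on each nonempty part of the interval. The final lists are correct by transitivity.

A new list has at most $\lceil q'/2\rceil+M$ lines, so the quantity $q'-2M-1$ at least halves at each step. For $q>4M$ the depth is thus at most $\lceil\log(q/M)\rceil$. The lists at depth $d$ have total size at most $q+2^d(2M+1)=O(q)$.
\end{proof}

The difficulty is that lines pass above and below the curve as $t$ varies. A segment tree would handle this, but would multiply the total size by $\log s$, whereas Theorem~\ref{thm:pieces} needs a constant factor.

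We avoid this loss with an interval tree and the deterministic data structure of Brodal and Jacob~\cite[Theorem~1]{bj}. In dual form, it maintains up to $s$ lines under insertions and deletions, and returns a lowest line at a query value $t$, in $O(\log s)$ amortised time per operation. Equal lines are stored once, with a list of their copies.

\begin{lemma}\label{lem:sub1}
Subroutine~\ref{sub:split} can be implemented as stated.
\end{lemma}

\begin{proof}
Write $h=h_\lambda$ and $M=m\lceil\log s\rceil$. If $M\ge s$, return $P$ as its own only child. Otherwise we proceed in three parts: we cut the side into slabs, select lines for each slab, and build the children.

\medskip\noindent\emph{Slabs.}
Since $h$ is convex, each set $J_\ell=\{t\in(-1,1):\ell(t)>h(t)\}$ is an open interval, possibly empty. It can be computed in constant time. Call the endpoints of the nonempty $J_\ell$ and of the intervals of $D$ \emph{events}. There are at most $2s$ events, counted with multiplicity. Between consecutive events, both $e_P(t,h(t))$ and membership in $D$ are constant. We record them by sorting and scanning the events.

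Cut $(-1,1)$ at every $M$-th event. This gives $O(s/M)$ open intervals, the \emph{slabs}, each containing fewer than $M$ events. A line $\ell$ \emph{spans} a slab $\sigma$ if $\sigma\subseteq J_\ell$, and \emph{crosses} it if $J_\ell$ has an endpoint in $\sigma$. All other lines are on or below $h$ throughout $\sigma$. The same scan lists the crossing lines of each slab and counts its spanning lines.

\medskip\noindent\emph{Selecting lines.}
For every slab $\sigma$ we compute a collection $K_\sigma$ of lines spanning $\sigma$ such that
\begin{enumerate}[(i)]
\item $K_\sigma$ hides every other line that spans $\sigma$, at every $t\in\sigma$;
\item $\sum_\sigma|K_\sigma|=O(s)$.
\end{enumerate}
Build a balanced binary search tree whose nodes are the slabs. The slabs spanned by a line are consecutive. If there are any, assign the line to the one that is highest in the tree. The lines $Q_v$ assigned to a node $v$ all span $v$, and they span only slabs in the subtree of $v$.

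For each node $v$, sweep the slabs of its subtree from the leftmost one up to and including $v$. Maintain a collection $A$, initially empty. On reaching a slab $\sigma=(a,b)$, insert into $A$ the lines of $Q_v$ whose leftmost spanned slab is $\sigma$. These lines span all the remaining slabs of the sweep. If $|A|\le2m$, add all of $A$ to $K_\sigma$. Otherwise:
\begin{itemize}
\item Let $W$ consist of the $2m$ lowest lines of $A$ at $b$, with ties broken arbitrarily. Add $W$ to $K_\sigma$.
\item Let $z$ be the $m$-th smallest value of a line of $W$ at $a$. Add every $\ell\in A\setminus W$ with $\ell(a)<z$ to $K_\sigma$, and \emph{discard} it from $A$.
\end{itemize}
The slabs of the subtree to the right of $v$ are treated by a separate, mirrored sweep from right to left.

To prove~(i), consider a line $\ell\in A\setminus W$ in the step above. All of $W$ is on or below $\ell$ at $b$. If $\ell(a)\ge z$, then $m$ lines of $W$ are also on or below $\ell$ at $a$, so $W$ hides $\ell$ throughout $\sigma$. If $\ell(a)<z$, then at least $m$ lines of $W$ are strictly above $\ell$ at $a$. These have smaller slope than $\ell$, so $W$ hides $\ell$ at every $t\ge b$.

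The lines of $W$ stay in $A$ during this step. By induction and transitivity, when the sweep reaches $(a,b)$, every previously discarded line is hidden by $A$ at all $t\ge a$. Each line of $A$ is in turn either added to $K_\sigma$ or hidden by $K_\sigma$ on $\sigma$. Using transitivity once more gives~(i) for the lines of $Q_v$, and hence for all lines.

For~(ii), each slab is visited once for each of its $O(\log s)$ ancestors, itself included. There are thus $O((s/M)\log s)=O(s/m)$ visits. A visit adds at most $2m$ lines besides those it discards, and each line is discarded at most once in each of its two sweeps. The total is $O(s)$.

We store $A$ in the Brodal--Jacob structure. To find $W$, remove a lowest line at $b$, $2m$ times. Then remove lowest lines at $a$ for as long as their value is below $z$, and reinsert $W$. By the count just made, all the sweeps together use $O(s)$ operations and $O(s\log s)$ time.

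\medskip\noindent\emph{Building the children.}
Apply Lemma~\ref{lem:shallow} to each slab $\sigma$ and its lines $K_\sigma$. By~(ii), this takes $O(s\log s)$ time and gives $O(s/M)$ subintervals in all. Consider a subinterval $\tau\subseteq\sigma$ with list $K_\tau$. Call a line \emph{omitted} if it spans $\sigma$ and is not in $K_\tau$, and let $\omega$ be the number of omitted lines. By~(i) and transitivity, $K_\tau$ hides every omitted line on $\tau$.

Let $Q'$ consist of $K_\tau$ and the lines crossing $\sigma$. Let $k'=k-\omega$, and let
\[
D'=\{t\in\tau\cap D:\ t\text{ is not an event and }1\le e_P(t,h(t))\le m\}.
\]
If $D'\neq\emptyset$, output the child $P'=(u,D',Q',k')$. It has at most $5M$ lines and $M$ intervals, and is built in $O(M)$ time. This proves~(a), (c) and the time bound.

It remains to prove~(b), and that $1\le k'\le|Q'|$. Let $t\in D'$ and $e=e_P(t,h(t))$, so that $1\le e\le m$. The lines of $Q$ above $h$ at $t$ are the lines of $Q'$ above $h$ at $t$, together with the omitted lines. Hence exactly $k'-1+e$ lines of $Q'$ are above $h$ at $t$, and so $k'\le|Q'|$. If $\omega=0$ then $k'=k\ge1$. If $\omega>0$, then hiding gives $k'-1+e\ge m$, and again $k'\ge1$.

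Each omitted line has $m$ lines of $K_\tau$ on or below it at $t$, and these are all above $h$. Removing the omitted lines therefore leaves the $m$ smallest values above $h(t)$ unchanged. Both $f_P(t)$ and $f_{P'}(t)$ are the $e$-th smallest of these values, so they are equal. Also, every omitted line has value at least $f_P(t)$ at $t$. For $h(t)\le z<f_P(t)$, passing from $P$ to $P'$ thus reduces both $k$ and the number of lines above $(t,z)$ by $\omega$, and the excess is unchanged.
\end{proof}

\section{Subroutine 2}\label{sec:sub2}

We approximate the level by a level of a weighted sample that is small enough for its whole arrangement to be built. The sample comes from Willard's partition tree~\cite{willard}.

\begin{lemma}\label{lem:sub2}
Subroutine~\ref{sub:sketch} can be implemented as stated.
\end{lemma}

\begin{proof}
Let $q=|Q|$ and $d=\lfloor\frac14\log q\rfloor$. Use Lemma~\ref{lem:four} to divide $Q$ into four groups whose sizes differ by at most one, and repeat within the groups to depth $d$. In $O(s\log s)$ time we obtain $4^d\le\sqrt q$ nonempty groups of size at most $\lceil q/4^d\rceil$. Choose one line from each group, and give it the size of the group as its weight.

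Fix $(t,z)$ and one of the two tests $\ell(t)>z$ and $\ell(t)\ge z$. Call a group \emph{mixed} if some but not all of its lines pass the test. In each four-way division, one group lies entirely on or below another at $t$, and these two cannot both be mixed. Hence at most $3^d$ of the final groups are mixed. The weight of the chosen lines that pass the test therefore differs from the number of lines of $Q$ that pass it by at most
\[
\Delta=3^d\lceil q/4^d\rceil=O\bigl(q^{(2+\log3)/4}\bigr)=O(s^{0.9}).
\]

If $k+\Delta>q$, let $g$ be a constant function below all lines of $Q$ on $[-1,1]$. Then $g\le f_P$ and $e_P(t,g(t))=q-k+1\le\Delta$.

Otherwise, let $g(t)$ be the largest $z$ such that the chosen lines with $\ell(t)\ge z$ have weight at least $k+\Delta$. At least $k$ lines of $Q$ have $\ell(t)\ge g(t)$, so $g(t)\le f_P(t)$. The chosen lines with $\ell(t)>g(t)$ have weight less than $k+\Delta$. So fewer than $k+2\Delta$ lines of $Q$ have $\ell(t)>g(t)$, and $e_P(t,g(t))\le2\Delta$.

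In this second case the graph of $g$ follows edges of an arrangement of at most $\sqrt q$ lines, so it has $O(q)$ edges. We find them in $O(s\log s)$ time by merging equal lines, sorting the crossings along each line, and scanning the line while updating the weight above it. In either case, intersecting the edges of $g$ with the intervals of $D$ gives the required $O(s)$ segments.
\end{proof}

The size bounds in Lemmas~\ref{lem:sub1} and~\ref{lem:sub2} involve only absolute constants. So $c$ is fixed before $L$ is chosen in~\eqref{eq:L}, and Theorem~\ref{thm:pieces} now holds unconditionally.

\section{Computing the Yolk in $\mathcal L_1$, $\mathcal L_2$, $\mathcal L_\infty$ and Other Norms}\label{sec:yolk}

We now return to the voters and prove the two bounds announced in the introduction.

\begin{theorem}\label{thm:yolk}
For every fixed semialgebraic norm, including $\mathcal L_1$, $\mathcal L_2$ and $\mathcal L_\infty$, the exact yolk of $n$ points in the plane can be computed deterministically in $O(n\log n)$ worst-case time.
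\end{theorem}

\begin{proof}
Form one piece for each of the four sides, with domain $(-1,1)$, the $n$ lines of the voters, and $k=\lceil n/2\rceil$. By Lemma~\ref{lem:dual}, the disk $B(r,x,y)$ meets all median lines exactly when $(r,x,y)$ satisfies these pieces.

Let $\rho=\max_{p\in V}\|p\|$. Then $|f(u)|\le\rho\|u\|_*$, so $(\rho,0,0)$ satisfies~\eqref{eq:main}. Any solution of~\eqref{eq:main} with $r\le\rho$ has $|(x,y)\cdot u|\le2\rho\|u\|_*$ for all $u$. Every yolk therefore lies in the box $\Lambda$ given by
\[
0\le r\le\rho,\qquad|x|\le2\rho\|(1,0)\|_*,\qquad|y|\le2\rho\|(0,1)\|_* .
\]
Apply Theorem~\ref{thm:pieces} with $N=n+1$ and $S=4(n+1)$. The lexicographic optimum minimises $r$.
\end{proof}

The lower bound is a short reduction based on Plott's symmetry condition~\cite{plott}. Bounds of the same kind are known for Tukey depth~\cite{aloupis}.

\begin{theorem}\label{thm:lower}
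In any norm, an algebraic computation tree that decides whether the yolk of $n$ points has radius zero has depth $\Omega(n\log n)$. The same bound holds for approximating the radius within any multiplicative factor.
\end{theorem}

\begin{proof}
Let $q=\lceil n/2\rceil-1$. Given $a\in\mathbb R^q$, place voters at $(a_i,1)$ and $(-i,-1)$ for $1\le i\le q$, and place the remaining one or two voters at the origin. We claim that the radius is zero if and only if $a$ is a permutation of $(1,\dots,q)$.

If $a$ is such a permutation, the voters are symmetric about the origin. For each $u$, at most $q$ of the values $p\cdot u$ are positive, so $f(u)\le0$ and $(0,0,0)$ satisfies~\eqref{eq:main}.

Conversely, suppose that the yolk is a single point $o$. Then $o\cdot u\ge f(u)\ge-f(-u)\ge o\cdot u$, so $f(u)=o\cdot u$ for all $u$. Choosing $u$ orthogonal to none of the nonzero vectors $p-o$ shows that $o$ is a voter. Choosing $u=(0,1)$ then shows that $o$ is the origin. Now take $u=(1,-t)$, where $t$ differs from every $a_i$ and every $i$. Since $f(u)=f(-u)=0$, exactly $q$ of the $2q$ nonzero values $a_i-t$ and $t-i$ are positive. Hence $|\{i:a_i<t\}|=|\{i:i<t\}|$ for all such $t$, which proves the claim.

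The accepted vectors $a$ thus form $q!$ isolated points. Ben-Or~\cite{benor} proved that deciding membership in a subset of $\mathbb R^q$ with $K$ connected components needs depth $\Omega(\log K)-O(q)$, which here is $\Omega(n\log n)$. His argument also allows roots of constant degree, as each adds one variable and a constant number of conditions of constant degree. Finally, a multiplicative approximation of the radius is zero exactly when the radius is.
\end{proof}

\section{Concluding Remarks}

The algorithm of Theorem~\ref{thm:yolk} works unchanged for any rank $k$ in place of $\lceil n/2\rceil$. With $k=n-j+1$, the point $(0,x,y)$ satisfies the four pieces exactly when every closed halfplane containing $(x,y)$ contains at least $j$ voters, that is, when $(x,y)$ has Tukey depth at least $j$. We can therefore find such a point, or report that there is none, deterministically in $O(n\log n)$ time. Binary search on $j$ gives a Tukey median in $O(n\log^2n)$ time. It would be interesting to absorb this search into the recursion.

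Our constants are very large, and the randomised algorithm of~\cite{chj} is likely to be faster in practice. Our bounds also count operations on real numbers, and we make no claim about bit complexity.

Finally, Subroutine~\ref{sub:split} uses the fact that directions in the plane form a one-dimensional family. We leave open whether the $O(n^{d-1})$ expected bound of~\cite{chj} can be matched deterministically for $d\ge3$.

\end{document}
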